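# The optimal constant in the bilinear embedding for Schrödinger-type operators with complex coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of the best constant in the Carbonaro–Dragičević bilinear embedding on arbitrary open sets, as a function of the exponent, the $p$-ellipticity constant and the two ellipticity bounds. Once the ellipticity ratio exceeds a fixed number, our upper and lower estimates differ by an absolute factor.

## 1. Introduction and the statement of the main results

Fix an open set $\Omega\subseteq\mathbb R^d$. For a bounded measurable $A:\Omega\to\mathbb C^{d\times d}$ put
$$
\lambda(A)=\operatorname*{ess\,inf}_{x\in\Omega}\min_{|\xi|=1}\operatorname{Re}\langle A(x)\xi,\xi\rangle,
\qquad
\Lambda(A)=\operatorname*{ess\,sup}_{x\in\Omega}\|A(x)\|.
$$
We always assume $\lambda(A)>0$. Let $0\le V\in L^1_{\rm loc}(\Omega)$, and let $\mathscr V$ be a closed subspace with $H^1_0(\Omega)\subseteq\mathscr V\subseteq H^1(\Omega)$. The form
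$$
\mathfrak a(u,\phi)=\int_\Omega\langle A\nabla u,\nabla\phi\rangle+Vu\bar\phi,
\qquad
\mathcal D(\mathfrak a)=\{u\in\mathscr V\,;\,V^{1/2}u\in L^2\},
$$
defines an operator $L_{A,V,\mathscr V}$ on $L^2(\Omega)$. We write $T_t^{A,V,\mathscr V}=\exp(-tL_{A,V,\mathscr V})$.

The symbols $\lesssim$, $\gtrsim$, $\asymp$ hide **absolute** constants only. For $1<p<\infty$ we set
$$
q=p/(p-1),\qquad p^*=\max\{p,q\},\qquad\theta=|1-2/p|.
$$

### 1.1. Boundary conditions

Carbonaro and Dragičević [CD3] consider three types of spaces:

- (a) $H^1_0(\Omega)$;
- (b) $H^1(\Omega)$;
- (c) the closure of $C_c^\infty(\mathbb R^d\setminus\Gamma)|_\Omega$ in $H^1(\Omega)$, where $\Gamma\subseteq\partial\Omega$ is closed.

Call a pair $(\mathscr V,\mathscr W)$ *compatible* if, for all $u\in\mathscr V$, $v\in\mathscr W$ and all Lipschitz $\Phi:\mathbb C^2\to\mathbb C$,
$$
\Phi(0,\cdot)=0\ \Rightarrow\ \Phi(u,v)\in\mathscr V,
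\qquad
\Phi(\cdot,0)=0\ \Rightarrow\ \Phi(u,v)\in\mathscr W .
$$
This holds if each space is of type (a) or (b), and also if each is of type (a) or (c). Indeed, replace the elements of spaces (a) and (c) by their smooth approximants. The resulting compositions lie in the required space, are bounded in $H^1$, and converge in $L^2$.

Poggio [P2, Section 2] pointed out that the heat-flow argument needs a restriction of this kind; see also [MP, Assumption BE]. The Appendix shows that for the remaining combination, (c) with (b), the embedding itself can fail.

### 1.2. The $p$-ellipticity condition

Following [CD1], we call $A$ *$p$-elliptic* if
$$
\Delta_p(A)=\operatorname*{ess\,inf}_{x\in\Omega}\min_{|\xi|=1}\operatorname{Re}\langle A(x)\xi,\xi+\theta\bar\xi\rangle>0 .
$$
The *parameters* of a pair of $p$-elliptic matrices are
$$
\Delta=\min\{\Delta_p(A),\Delta_p(B)\},\quad
\lambda=\min\{\lambda(A),\lambda(B)\},\quad
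\Lambda=\max\{\Lambda(A),\Lambda(B)\}.
$$
A triple $(\Delta,\lambda,\Lambda)$ which arises in this way is called *admissible*. Every such triple satisfies
$$
\lambda-\theta\Lambda\le\Delta\le\min\{\lambda,(1-\theta)\Lambda\}.\tag{1.1}
$$
For the two upper bounds, average over $\xi$ and $i\xi$, respectively take $\xi$ purely imaginary.

We use one result from [CD3], namely Corollary 1.3. Suppose that $A$ is $p$-elliptic and that $\mathscr V$ is invariant under $u\mapsto\min\{1,|u|\}\operatorname{sign}u$. Then $T^{A,V,\mathscr V}$ is holomorphic and contractive in a sector, on both $L^p$ and $L^q$. Compatibility implies this invariance.

### 1.3. Main results: the embedding with the optimal constant

Given two operators $L_{A,V,\mathscr V}$ and $L_{B,W,\mathscr W}$, write
$$
|D_Vu|^2=|\nabla u|^2+\lambda^{-1}V|u|^2 .
$$
Let $N_p$ be the least constant such that
$$
\int_0^\infty\!\!\int_\Omega\big|D_VT_t^{A,V,\mathscr V}f\big|\,\big|D_WT_t^{B,W,\mathscr W}g\big|\le N_p\|f\|_p\|g\|_q\tag{1.2}
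$$
for all $f\in L^2\cap L^p$ and $g\in L^2\cap L^q$. The factor $\lambda^{-1}$ makes the problem homogeneous. Omitting it, as in [CD3], multiplies the constant by at most $\max\{1,\lambda\}$. Define
$$
M_p(\Delta,\lambda,\Lambda)=\frac1\Delta\left(\frac\Lambda\lambda\right)^{|1-2/p|}\left[\frac1{\sqrt{p^*}}+\left(\frac\Delta\lambda\right)^{1/p^*}\right].
$$

**Theorem 1.1.** *Let $1<p<\infty$, and let $A,B$ be $p$-elliptic with parameters $(\Delta,\lambda,\Lambda)$. Let $V,W\in L^1_{\rm loc}(\Omega)$ be nonnegative, and let $(\mathscr V,\mathscr W)$ be compatible. Then*
$$
N_p\lesssim M_p(\Delta,\lambda,\Lambda).
$$

This bound is attained in a fixed dimension and without potentials. Let $\mathcal N_p(\Delta,\lambda,\Lambda)$ be the supremum of $N_p$ over bounded domains in $\mathbb R^4$, with Neumann conditions and $V=W=0$, and over pairs whose parameters satisfy $\Delta'\ge\Delta$, $\lambda'\ge\lambda$, $\Lambda'\le\Lambda$.

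**Theorem 1.2.** *There is an absolute constant $K$ such that*
$$
\mathcal N_p(\Delta,\lambda,\Lambda)\asymp M_p(\Delta,\lambda,\Lambda)
$$
*for all $1<p<\infty$ and all admissible triples with $\Lambda\ge K\lambda$. For the other admissible triples, $M_p/p^*\lesssim\mathcal N_p\lesssim M_p$.*

For each fixed $p$, the optimal order is therefore $\Delta^{-1}(\Lambda/\lambda)^{|1-2/p|}$ on the whole admissible set. When $\Lambda<K\lambda$, we do not determine the exact dependence on $p$.

The closest earlier results are the following.

- Dragičević and Volberg [DV] treated real $A=B$ on $\mathbb R^d$, with a constant linear in $p^*$.
- For complex matrices on $\mathbb R^d$ and $V=W=0$, [CD1, Theorem 1.1] gives the constant $20\Lambda/(\lambda\Delta)$. The convexity estimate behind it is also the basis of the extension to open sets in [CD2].
- Potentials were added in [CD3, Theorem 1.4], with an unspecified constant depending on $p,A,B$.
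- Later papers allow Orlicz norms [KŠ], first-order terms and negative potentials [P1, P2, MP].

Theorem 1.1 lowers the exponent of $\Lambda/\lambda$ from $1$ to $|1-2/p|$, and it gains a further factor of up to $\sqrt{p^*}$ as $\Delta/\lambda\to0$. For real matrices $\Delta=2\lambda/p^*$, so it gives $N_p\lesssim p^*\lambda^{-1}(\Lambda/\lambda)^{|1-2/p|}$.

The sharpness statements in [CD1, Section 1.4] and [CD2] concern the range of $p$, whereas Theorem 1.2 concerns the size of the constant inside that range.

## 2. Proof of Theorem 1.1

We use the heat-flow method of [PV, NV, CD1] with three ingredients:

1. an algebraic consequence of $p$-ellipticity, which yields the gain $\sqrt p$;
2. the mixed term of the Nazarov–Treil function [NT], applied to suitably rescaled data;
3. a second Bellman function, of logarithmic type.

By symmetry we may take $p\ge2$. Dividing $A,B,V,W$ by $\lambda$ and rescaling time, we may assume $\lambda=1$. Thus $\Delta\le1\le\Lambda$.

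### 2.1. An algebraic lemma

For $r>1$ and $\xi\in\mathbb C^d$ set
$$
H_r^A(\xi)=\operatorname{Re}\langle A\xi,\xi+(r-2)\operatorname{Re}\xi\rangle .
$$
Since $\xi+(r-2)\operatorname{Re}\xi=\frac r2\big(\xi+(1-2/r)\bar\xi\big)$, we have
$$
H^A_r(\xi)\ge\tfrac r2\Delta_p(A)|\xi|^2,\qquad r\in\{p,q\}.\tag{2.1}
$$
Moreover,
$$
(p-2)\langle\operatorname{Re}(A\xi),\operatorname{Re}\xi\rangle=H_p^A(\xi)-H_2^A(\xi).\tag{2.2}
$$

**Lemma 2.1.** *Let $p\ge2$, and let $A$ be $p$-elliptic with $\lambda(A)\ge1$ and $\Lambda(A)\le\Lambda$. Then $\Delta_p(A)\le20\lambda(A)/p$, and almost everywhere*
$$
p\big(|\operatorname{Re}\xi|^2+\Lambda^{-2}|\operatorname{Re}(A\xi)|^2\big)\lesssim H_2^A(\xi)+H_p^A(\xi).
$$

*Proof.* Both claims are immediate for $p\le20$, so let $p\ge20$. At a fixed point write $A=A_1+iA_2$ and $\xi=\alpha+i\beta$ with real $A_1,A_2,\alpha,\beta$. Put $\|\alpha\|^2=\langle A_1\alpha,\alpha\rangle$, so that $|\alpha|\le\|\alpha\|\le\sqrt\Lambda|\alpha|$. Then
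$$
H^A_r(\xi)=(r-1)\|\alpha\|^2+\|\beta\|^2-(r-1)\langle A_2\beta,\alpha\rangle+\langle A_2\alpha,\beta\rangle .
$$
Let $\delta$ be the maximum of $\langle A_2\beta,\alpha\rangle$ over $\|\alpha\|=\|\beta\|=1$. Insert a maximizing pair into $H_p^A\ge0$, with $\beta$ multiplied by $\sqrt{p-1}$. This gives
$$
(p-2)\delta\le2\sqrt{p-1},
$$
a bound of the type found by Cialdea and Maz'ya [CM]. In particular $\delta\le1/2$, whence
$$
H_2^A(\xi)\ge\tfrac12(\|\alpha\|^2+\|\beta\|^2).\tag{2.3}
$$
By (2.2), $(p-2)\|\alpha\|^2\le H_p^A(\xi)+2\sqrt p\,\|\alpha\|\|\beta\|$. Together with (2.3), this shows $p\|\alpha\|^2\lesssim H_2^A(\xi)+H_p^A(\xi)$. Since
$$
|\operatorname{Re}(A\xi)|=|A_1\alpha-A_2\beta|\le\Lambda\|\alpha\|+\delta\sqrt\Lambda\|\beta\|,
$$
the second claim follows.

Finally, (2.1) gives $\frac p2\Delta_p(A)|\beta|^2\le H_p^A(i\beta)=\|\beta\|^2$ for every real $\beta$. Hence (2.3) implies $\lambda(A)\ge\frac p4\Delta_p(A)$. ∎

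### 2.2. Heat flow for power functions

Write
$$
u=T_t^{A,V,\mathscr V}f,\quad v=T_t^{B,W,\mathscr W}g,\quad X=\frac{\nabla u}u,\quad Y=\frac{\nabla v}v,\quad R=\frac{|u|^p}{|v|^q}.
$$
We abbreviate the generators to $L_A,L_B$, drop the subscripts of $D$, and write $\iint$ for integration over $(0,\infty)\times\Omega$. The symbol $\operatorname{med}$ denotes the middle one of three numbers. By Section 1.2, $u$ and $v$ are $C^1$ functions of $t>0$ with values in $L^2\cap L^p$ and $L^2\cap L^q$, respectively.

The gradient of a Sobolev function vanishes a.e. on each of its level sets. Accordingly, expressions such as $|u|^pH_p^A(X)$ and $|v|^{q-2}|Dv|^2$ are read as zero where $u$, respectively $v$, vanishes. For real $\chi$, the chain rule gives
$$
\operatorname{Re}\langle A\nabla u,\nabla(\chi|u|^{r-2}u)\rangle
=|u|^r\big[\chi H_r^A(X)+\langle\operatorname{Re}(AX),\nabla\chi\rangle\big].\tag{2.4}
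$$
All truncated test functions below are Lipschitz functions of $(u,v)$ which vanish with $u$, respectively with $v$. By compatibility, they belong to the appropriate form domain.

**Lemma 2.2.** *For each $t>0$, the functions $|u|^{p-2}|Du|^2$ and $|v|^{q-2}|Dv|^2$ are integrable on $\Omega$. Furthermore,*
$$
p\Delta\iint|u|^{p-2}|Du|^2\le p\iint|u|^p\big(H_p^A(X)+V\big)\le\|f\|_p^p,
$$
$$
E:=\iint|v|^{q-2}|Dv|^2\le\frac2\Delta\|g\|_q^q .
$$

*Proof.* Test $L_Au$ with $u\operatorname{med}(1/n,|u|,n)^{p-2}$; similar truncations are used in [E]. By (2.4), the real part of the integrand of the form is nonnegative. The test functions are dominated by $|u|+|u|^{p-1}$. Fatou's lemma and dominated convergence give
$$
\int_\Omega|u|^p\big(H_p^A(X)+V\big)\le\operatorname{Re}(L_Au,|u|^{p-2}u)=-\frac1p\frac d{dt}\|u\|_p^p .
$$
The same argument applies to $v$ with exponent $q$. Now use (2.1) and integrate in $t$. ∎

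For $p=2$ the theorem follows from the Cauchy–Schwarz inequality. From now on $p>2$.

### 2.3. The first Bellman function

**Lemma 2.3.** *We have*
$$
\iint_{\{R<1\}}|v|^{2-q}|Du|^2\le\|f\|_p^p+\|g\|_q^q+5\Lambda^2E .
$$

*Proof.* Consider the $C^1$ function
$$
Q_1(\zeta,\eta)=\begin{cases}|\zeta|^2|\eta|^{2-q},&|\zeta|^p\le|\eta|^q,\\[2pt]
\frac2p|\zeta|^p+\big(\frac2q-1\big)|\eta|^q,&|\zeta|^p\ge|\eta|^q.\end{cases}
$$
It satisfies $0\le Q_1\le|\zeta|^p+|\eta|^q$, and
$$
-\frac d{dt}\int_\Omega Q_1(u,v)=2\operatorname{Re}(L_Au,\phi)+(2-q)\operatorname{Re}(L_Bv,\psi),
$$
where
$$
\phi=u\max\{|u|^{p-2},|v|^{2-q}\},\qquad\psi=v\min\{|v|^{q-2},|u|^2|v|^{-q}\}.
$$
The differentiation is justified by the bounds $|\phi|\le|u|^{p-1}+|v|$ and $|\psi|\le|v|^{q-1}$. Put $v_n=\max\{|v|,1/n\}$ and use the test functions
$$
\phi_n=u\min\big\{n,\max\{|u|^{p-2},v_n^{2-q}\}\big\},\qquad
\psi_n=v\min\{v_n^{q-2},|u|^2v_n^{-q}\}.
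$$
They converge pointwise to $\phi,\psi$ and are dominated by $|u|+|u|^{p-1}+|v|$ and $|v|^{q-1}$.

On $\{R<1,\ |v|>1/n,\ |v|^{2-q}<n\}$ we have $\phi_n=u|v|^{2-q}$ and $|u|<|v|^{q-1}$. There the real part of the integrand of $\mathfrak a(u,\phi_n)$ is at least $|v|^{2-q}|Du|^2-\Lambda|\nabla u||\nabla v|$. Elsewhere $\phi_n$ equals $nu$, $n^{q-2}u$ or $|u|^{p-2}u$, so this real part is nonnegative. Letting $n\to\infty$, we obtain
$$
\operatorname{Re}(L_Au,\phi)\ge\int_{\{R<1\}}\big(|v|^{2-q}|Du|^2-\Lambda|\nabla u||\nabla v|\big).
$$

Likewise, the contribution of $\psi_n$ is nonnegative on $\{|u|\ge v_n^{q-1}\}$. On the complement, $|\nabla\psi_n|\le2|\nabla u|+|v|^{q-2}|\nabla v|$. Lemma 2.2 and dominated convergence give
$$
\operatorname{Re}(L_Bv,\psi)\ge-\Lambda\int_{\{R<1\}}\big(2|\nabla u||\nabla v|+|v|^{q-2}|\nabla v|^2\big).
$$
Since $4\Lambda|\nabla u||\nabla v|\le|v|^{2-q}|\nabla u|^2+4\Lambda^2|v|^{q-2}|\nabla v|^2$, it follows that
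$$
-\frac d{dt}\int_\Omega Q_1(u,v)\ge\int_{\{R<1\}}|v|^{2-q}|Du|^2-5\Lambda^2\int_\Omega|v|^{q-2}|Dv|^2 .
$$
Integrate in $t$ and use contractivity. ∎

### 2.4. The second Bellman function

**Lemma 2.4.** *If $p\ge4$ and $S\ge1$, then*
$$
p\iint_{\{1\le R<S\}}|v|^q\big(|X|^2+V\big)\lesssim\|f\|_p^p+\Lambda^2E .
$$

*Proof.* Define
$$
Q_2(\zeta,\eta)=\min_{1\le r\le S}\left(\frac{|\zeta|^p}r+|\eta|^q\log r\right).
$$
This is a $C^1$ function with $0\le Q_2\le|\zeta|^p$. At $(u,v)$ the minimum is attained at $\bar R=\operatorname{med}(1,R,S)$. Hence
$$
-\frac d{dt}\int_\Omega Q_2(u,v)=p\operatorname{Re}\big(L_Au,\bar R^{-1}|u|^{p-2}u\big)+q\operatorname{Re}\big(L_Bv,(\log\bar R)|v|^{q-2}v\big).
$$
To integrate by parts, put $\bar R_n=\operatorname{med}(1,|u|^p/v_n^q,S)$ and test with
$$
\phi_n=\bar R_n^{-1}\min\{|u|,n\}^{p-2}u,\qquad\psi_n=(\log\bar R_n)\,v_n^{q-2}v .
$$
With $C=C(p,S)$ we have
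$$
|\nabla\phi_n|\le C\big(|u|^{p-2}|\nabla u|+|\nabla v|\big),\qquad
|\nabla\psi_n|\le C\big(|v|^{q-2}|\nabla v|+|\nabla u|\big).
$$
At almost every point, the integrands of the two forms are eventually independent of $n$. Thus Lemma 2.2 permits passage to the limit.

Apply (2.4) and discard the nonnegative terms containing $H_p^A,H_q^B,V,W$. Since $\nabla\log R=p\operatorname{Re}X-q\operatorname{Re}Y$, we get
$$
-\frac d{dt}\int_\Omega Q_2(u,v)\ge\int_{\{1\le R<S\}}|v|^q\,\Xi,
$$
where
$$
\Xi=-\big\langle p\operatorname{Re}(AX)-q\operatorname{Re}(BY),\ p\operatorname{Re}X-q\operatorname{Re}Y\big\rangle .
$$
The set $\{R=1\}$ may be included because $\Xi=0$ a.e. there.

Write $H_r=H_r^A(X)$. By (2.2) and Lemma 2.1, with absolute constants $C,C'$,
$$
\begin{aligned}
\Xi&\ge\frac{p^2}{p-2}(H_2-H_p)-C\Lambda\sqrt{p(H_2+H_p)}\,|Y|-4\Lambda|Y|^2\\
&\ge\frac p2|X|^2-3pH_p-C'\Lambda^2|Y|^2 .
\end{aligned}
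$$
Integrate in $t$. On the region in question $|v|^q\le|u|^p$, so Lemma 2.2 bounds the integral of $p|v|^q(H_p+V)$ by $\|f\|_p^p$. The lemma follows. ∎

### 2.5. Summary

Choose $S=1$ if $p<4$, and $S=1/\Delta$ if $p\ge4$. By homogeneity we may assume
$$
\|g\|_q=1,\qquad\|f\|_p^p=S\Lambda^2\le\Lambda^2/\Delta .
$$
Where $uv\neq0$ we have
$$
|v|^{2-q}|Du|^2=R^{2/p}|v|^q(|X|^2+V)=R^{2/p-1}|u|^{p-2}|Du|^2 .
$$
Use Lemma 2.3 on $\{R<1\}$, Lemma 2.4 on $\{1\le R<S\}$, and Lemma 2.2 on $\{R\ge S\}$. The middle region is empty when $p<4$. We obtain
$$
\iint|v|^{2-q}|Du|^2\lesssim\frac{\Lambda^2}\Delta\left(1+\frac{S^{2/p}}p\right).
$$
Since $E\le2/\Delta$, the Cauchy–Schwarz inequality yields
$$
\iint|Du||Dv|\lesssim\frac\Lambda\Delta\left(1+\frac{S^{1/p}}{\sqrt p}\right)
=\frac{\Lambda^{1-2/p}}\Delta\left(S^{-1/p}+\frac1{\sqrt p}\right)\|f\|_p\|g\|_q .
$$
This proves Theorem 1.1. ∎

**Remark 2.5.** Taking $S=1$ for every $p$ and keeping track of the constants gives the explicit bound $N_p\le\sqrt{26}\,\Delta^{-1}(\Lambda/\lambda)^{|1-2/p|}$.

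## 3. Proof of Theorem 1.2

The upper estimates follow from Theorem 1.1, because $M_p$ is nonincreasing in $\Delta,\lambda$ and nondecreasing in $\Lambda$. For the lower estimates we again take $p\ge2$ and $\lambda=1$. Write $\mathcal N=\mathcal N_p(\Delta,1,\Lambda)$. By Lemma 2.1, $p\Delta\le20$.

On a cube, take $A=B=aI$ with $a>0$, and let $f=g$ have modulus one and mean zero. The energy identity gives $N_p\ge1/(2a)$. With $a=1$ this settles $p=2$. With $a=\Lambda$ it settles the case $\Delta=(1-\theta)\Lambda$: then $\Lambda\le10$ and $\mathcal N\ge1/(p\Delta)\gtrsim M_p/p$, and we shall take $K>10$.

We therefore assume $p>2$ and $\Delta<(1-\theta)\Lambda$. Put
$$
\gamma=\sqrt{pq}=\frac p{\sqrt{p-1}},\qquad s=\frac2\gamma .
$$
Then $2<\gamma\asymp\sqrt p$ and $s^2+\theta^2=1$.

Our domains are exponentially thin horns. Kunstmann [K] studied the $L^p$ spectrum of horns, and his examples were used in [CD2]. Here we give the horn a cross-section on which the gradient of an eigenfunction and its $L^p$ mass are concentrated in different places. The two places are coupled by a large real antisymmetric matrix, in the spirit of Taylor dispersion [T].

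### 3.1. From weighted cylinders to domains

Let $\Sigma\subset\mathbb R^2$ be a bounded annulus, and let $w_0$ be positive and Lipschitz on $\overline\Sigma$. Equip $\mathbb R\times\Sigma$ with the weight $w=e^{-x}w_0$, where $x$ is the first coordinate. We call $F$ an *$A$-eigenfunction with eigenvalue $\mu$* if
$$
\int\langle A\nabla F,\nabla\psi\rangle w=\mu\int F\bar\psi\,w
$$
for every $\psi\in H^1(\mathbb R\times\Sigma)$ with bounded support.

**Proposition 3.1.** *Suppose that the parameters of the pair $A,B$ on $\mathbb R\times\Sigma$ satisfy $\Delta'>\Delta$, $\lambda'>1$, $\Lambda'<\Lambda$. Let $F_0$ be Lipschitz on $\Sigma$, and let $\operatorname{Re}\nu=1/p$, $\operatorname{Re}\nu'=1/q$. Assume that $F=e^{\nu x}F_0$ is an $A$-eigenfunction and $G=e^{\nu'x}$ is a $B$-eigenfunction, with eigenvalues $\mu,\mu'$ of positive real part. Then*
$$
\mathcal N\ge\frac{|\nu'|}{3\operatorname{Re}(\mu+\mu')}\cdot
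\frac{\int_\Sigma|(\nu F_0,\nabla F_0)|\,w_0}{\big(\int_\Sigma|F_0|^pw_0\big)^{1/p}\big(\int_\Sigma w_0\big)^{1/q}} .
$$

*Proof.* Let $Z=(-3\ell,3\ell)\times\Sigma$. We first show that the Neumann semigroups on $L^2(Z,w)$ satisfy the weighted version of (1.2) with constant $\mathcal N$. For small $\delta>0$ set
$$
\Omega=\{(z,\delta w(z)r)\,;\,z\in Z,\ 0<r<1\}\subset\mathbb R^4 .
$$
In the bi-Lipschitz coordinates $(z,r)$ consider the form
$$
\int_Z\int_0^1\Big[\langle A\nabla_zu,\nabla_z\psi\rangle+A_{11}(\delta w)^{-2}\partial_ru\,\overline{\partial_r\psi}\Big]\delta w\,dr\,dz .
$$
Its matrix in Euclidean coordinates is $\Theta^T(A\oplus A_{11})\Theta$, where
$$
\Theta(\xi,\xi_4)=(\xi+\delta r\xi_4\nabla w,\ \xi_4).
$$
The matrix $A\oplus A_{11}$ has the same constants $\Delta_p,\lambda,\Lambda$ as $A$. Also, $\Theta$ is real and tends uniformly to $I$ as $\delta\to0$. Do the same with $B$. For small $\delta$, the resulting pair is allowed in the definition of $\mathcal N$. On functions independent of $r$, its resolvents, and hence its semigroups, act as the weighted ones. This proves the claim.

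Next fix $t_0>0$ and let $\ell\to\infty$. The constants in the rest of this proof may depend on everything except $\ell$. The norms of $F,G,\nabla F,\nabla G$ in $L^2(Z,w)$ are $O(e^{2\ell})$. The difference $u=T_t^AF-e^{-\mu t}F$ has zero initial value, and it solves the weak heat equation for test functions supported in $|x|\le2\ell$. Put
$$
\chi=\big(e^{-5(|x|-\ell)_+}-e^{-5\ell}\big)_+,\qquad\text{so that}\quad|\chi'|\le5(\chi+e^{-5\ell}).
$$
Testing with $\chi^2u$, as in Davies' method [D], gives
$$
\frac d{dt}\|\chi u\|^2+\|\chi\nabla u\|^2\le4\Lambda^2\|\chi'u\|^2\le C\|\chi u\|^2+Ce^{-6\ell}.
$$
By Gronwall's lemma, the weighted $L^2$ norm of $\nabla u$ over $\{t<t_0,\ |x|<\ell\}$ is $O(e^{-3\ell})$. The same holds for $T_t^BG-e^{-\mu't}G$. Therefore the bilinear integral over this set equals
$$
2\ell\,|\nu'|\int_0^{t_0}e^{-t\operatorname{Re}(\mu+\mu')}dt\int_\Sigma|(\nu F_0,\nabla F_0)|\,w_0+O(e^{-\ell}).
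$$
On the other hand, $\|F\|_p\|G\|_q=6\ell\big(\int_\Sigma|F_0|^pw_0\big)^{1/p}\big(\int_\Sigma w_0\big)^{1/q}$. Let $\ell\to\infty$ and then $t_0\to\infty$. ∎

### 3.2. Scalar matrices

We have $\Delta_p(zI)=\operatorname{Re}z-\theta|z|$. By (1.1) and our assumption, $1-\theta\Lambda\le\Delta<(1-\theta)\Lambda$. Continuity therefore provides $z=z_1+iz_2$ with
$$
z_1>1,\qquad z_2\ge0,\qquad|z|<\Lambda,\qquad\Delta<\Delta_p(zI)<2\Delta .
$$
Let $\nu=1/p+i/\gamma$. For any $w_0$, both $e^{\nu x}$ and $e^{(1-\nu)x}$ are $zI$-eigenfunctions with eigenvalue
$$
\mu'=z\nu(1-\nu)=z(s+i\theta)/\gamma .
$$
Its real part satisfies
$$
0<\operatorname{Re}\mu'=\frac{z_1^2-\theta^2|z|^2}{\gamma(sz_1+\theta z_2)}\le\Delta_p(zI)<2\Delta .
$$
Since $|\nu(1-\nu)|=1/\gamma$, Proposition 3.1 with $A=B=zI$ gives
$$
\mathcal N\gtrsim\frac1{\sqrt p\,\Delta}.\tag{3.1}
$$
From now on we keep $B=zI$ and $G=e^{(1-\nu)x}$. Note that $|1-\nu|\ge1/2$.

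### 3.3. Reduction to an ordinary differential equation

Use polar coordinates $(\varrho,\varphi)$ on $\Sigma$, and write vectors in the orthonormal frame $(e_x,e_\varrho,e_\varphi)$. Take positive Lipschitz functions $m(\varrho)$, $U(\varrho)$ and an integer $k\ge1$. Put
$$
w_0=m/\varrho,\qquad F=e^{x/p}Ue^{ik\varphi},\qquad\sigma=mU^p,\qquad\tau=U'/U,\qquad\omega=k/\varrho .
$$
Then $X=\nabla F/F=(1/p,\tau,i\omega)$. Suppose that $AX=(j_1,j,ij_3)$, where $j_1,j,j_3$ are bounded real functions of $\varrho$ and $j$ is Lipschitz. Direct computation gives
$$
-\frac{\operatorname{div}(wA\nabla F)}{wF}=\frac{j_1}q-\frac{(mUj)'}{mU}+\omega j_3=H_p^A(X)-\frac{(\sigma j)'}\sigma .
$$
Thus $F$ is an $A$-eigenfunction with eigenvalue $\mu$ provided that
$$
(\sigma j)'=\big(H_p^A(X)-\mu\big)\sigma,\qquad j=0\ \text{on }\partial\Sigma .\tag{3.2}
$$

We now construct suitable matrices. Split $\operatorname{Re}X=\alpha+\alpha^\perp$ into two orthogonal real vectors in the span of $e_x,e_\varrho$, in such a way that
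$$
r:=\sqrt{p-1}\,|\alpha|/\omega\in[1,2].
$$
Let $\varepsilon=\varepsilon(\varrho)\asymp p\Delta$. In an orthonormal basis beginning with $\alpha/|\alpha|$ and $e_\varphi$, define
$$
A_0=\left[\frac1{1-s}\begin{pmatrix}1&isr\\-isr&r^2\end{pmatrix}+\varepsilon I\right]\oplus1 .
$$
For the matrix $\left(\begin{smallmatrix}1&is\\-is&1\end{smallmatrix}\right)$, the quadratic form defining $\Delta_p$ is at least
$$
(1+\theta)|\operatorname{Re}\xi|^2+(1-\theta)|\operatorname{Im}\xi|^2-2s|\operatorname{Re}\xi||\operatorname{Im}\xi|\ge0 .
$$
Nonnegativity persists under congruence by $\operatorname{diag}(1,r)$. Since $\Delta_p(I)=2/p$, $p\Delta\le20$ and $1-s\ge\theta^2/2$, we obtain
$$
\lambda(A_0)\ge1,\qquad\Delta_p(A_0)\gtrsim\Delta,\qquad\Lambda(A_0)\lesssim\theta^{-2}.
$$
The identities $s\sqrt{p-1}=1+\theta$ and $s/\sqrt{p-1}=1-\theta$ give
$$
A_0X=\Big(\varepsilon-\frac\theta{1-s}\Big)\alpha+\alpha^\perp+i\Big(\varepsilon+\frac{\theta r^2}{1-s}\Big)\omega e_\varphi .\tag{3.3}
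$$

Let $J$ be the real antisymmetric matrix with $Je_x=e_\varrho$, $Je_\varrho=-e_x$, $Je_\varphi=0$. For a prescribed real function $j$, set
$$
A=A_0+hJ,\qquad h=p\big(j-\langle A_0X,e_\varrho\rangle\big).
$$
Then $AX$ has the required form, with radial component $j$. Adding $hJ$ changes none of $\lambda$, $\Delta_p$, $H_p$. Hence, by (3.3),
$$
H_p^A(X)=\varepsilon(1+r^2)\omega^2+(p-1)|\alpha^\perp|^2 .\tag{3.4}
$$

In the next two subsections we solve (3.2), for an arbitrary $\kappa\ge5$, with
$$
0<\mu\lesssim\Delta,\qquad|h|\lesssim\kappa/\theta^2 .\tag{3.5}
$$
Multiply $A$ by a large absolute constant, and take
$$
\kappa=c_0\theta^2\Lambda
$$
with a small absolute constant $c_0$. Provided this $\kappa$ is at least $5$, Proposition 3.1 applies and yields
$$
\mathcal N\gtrsim\frac1\Delta\cdot\frac{\int(|\tau|+\omega)Um}{\big(\int\sigma\big)^{1/p}\big(\int m\big)^{1/q}} .\tag{3.6}
$$
The integrals are with respect to $d\varrho$. The quotient is unchanged if $d\varrho$ is multiplied by a constant.

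### 3.4. First example: a large angular derivative

Assume that $p\le20$ or $\Delta\le p^{-2}$. In either case $p\gamma\Delta\lesssim1$. Take $k=1$ and
$$
\varrho=\gamma y/\kappa\quad(1<y<\kappa),\qquad U=y^{\gamma/p},\qquad\sigma=1+y^3/\kappa^2,\qquad m=\sigma y^{-\gamma}.
$$
Then $\tau=\kappa/(py)$ and $\omega=\kappa/(\gamma y)$. Choose $\alpha=\operatorname{Re}X$, $\alpha^\perp=0$ and $\varepsilon=p\Delta$. This is allowed, since $r^2=1+y^2/\kappa^2\in[1,2]$.

By (3.4), $H:=H_p^A(X)\le3\Delta\kappa^2/y^2$. Consequently,
$$
\int_1^\kappa H\sigma\,dy\lesssim\Delta\kappa^2,\qquad\int_1^\kappa\sigma\,dy\asymp\kappa^2 .
$$
Problem (3.2) is solved by
$$
\mu=\frac{\int_1^\kappa H\sigma\,dy}{\int_1^\kappa\sigma\,dy}\lesssim\Delta,
\qquad
j=\frac\gamma{\kappa\sigma}\int_1^y(H-\mu)\sigma .
$$
We have $p|j|\lesssim p\gamma\Delta\kappa\lesssim\kappa$. By (3.3), $p|\langle A_0X,e_\varrho\rangle|\lesssim\kappa/\theta$. So (3.5) holds.

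Furthermore,
$$
\int_1^\kappa m\,dy\le\frac1{\gamma-1}+\kappa^{-2}\int_1^\kappa y^{3-\gamma}dy\lesssim\frac1\gamma .
$$
Indeed, the last summand is always at most $1/2$, and it is at most $1/(\gamma-4)$ when $\gamma\ge6$. Finally,
$$
\int_1^\kappa\omega Um\,dy\ge\frac\kappa\gamma\int_1^2y^{-1-\gamma}dy\gtrsim\frac\kappa{\gamma^2}.
$$
As $\gamma^{1/p}\asymp1$, estimate (3.6) becomes
$$
\mathcal N\gtrsim\frac{\kappa^\theta}{\sqrt p\,\Delta}.\tag{3.7}
$$

### 3.5. Second example: a large radial derivative

Assume $p\ge20$, and set $n=\kappa^2/\Delta$. Then $n\ge p$. A dot will denote $d/dy$. We construct positive Lipschitz functions $U,m$ and a Lipschitz function $b$ on an interval $[y_0,y_1]$. With $a=\dot U/U$ and $\sigma=mU^p$, they will satisfy
$$
\frac d{dy}(\sigma b)=\Big[(p-1)a^2-\tfrac1n\mathbf 1_{\{y>n\}}\Big]\sigma,
\qquad b(y_0)=b(y_1)=0,\qquad p|b-a|\le4 .\tag{3.8}
$$
We normalize $U(0)=m(0)=1$.

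*The interval $[0,n]$.* Put
$$
a=\frac{e^{-y}}2+\frac3{p(1+y)},\qquad b=a+\frac3p,
$$
and define $\sigma$ by the differential equation in (3.8). Then
$$
\frac{\dot m}m=-\frac{a^2+3a+\dot a}b .
$$
Since $a\le1$, $-a\le\dot a\le0$ and $1/(2+y)\le a/b\le1$, we get
$$
e^{-4y}\le m\le\frac4{(2+y)^2}.
$$
The logarithmic derivative of $\sigma b$ is $(p-1)a^2/b\le pe^{-y}+6(1+y)^{-2}$. As $3/p\le b\le1$, it follows that $\sigma\le pe^{p+6}$.

*To the right of $n$.* Keep $U$ and $m$ constant, so that $a=0$. Put $b=b(n)-(y-n)/n$. Since $b(n)\le4/p$, this function vanishes at some $y_1\le2n$.

*To the left of $0$.* Put $m=e^y$ and $b=a-2/p$, where
$$
\dot a=a-a^2+\frac2p,\qquad a(0-)=\frac12+\frac8p .
$$
Then $b$ is continuous at $0$. The differential equation in (3.8) holds because
$$
(1+pa)(a-2/p)+\dot a=(p-1)a^2 .
$$
Since $\dot a\ge2/p$ while $0\le a\le1$, the function $a$ reaches $2/p$ at a finite $y_0<0$. On $[y_0,0]$ we have $\sigma\le e^y$.

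This establishes (3.8). The bounds obtained along the way give
$$
\int m\,dy\lesssim1,\qquad\Big(\int\sigma\,dy\Big)^{1/p}\lesssim n^{1/p},\qquad\int_0^1aUm\,dy\gtrsim1 .\tag{3.9}
$$

Now put $\varrho=k\gamma+(y-y_0)/\kappa$, with $k$ so large that $\varrho\le2k\gamma$. Then $\tau=\kappa a$. Choose
$$
\alpha=e_x/p,\qquad\alpha^\perp=\tau e_\varrho,\qquad j=\kappa b .
$$
Here $r=1/(\gamma\omega)\in[1,2]$. Choose $\varepsilon\asymp p\Delta$ so that $\varepsilon(1+r^2)\omega^2$ equals $2\Delta$ for $y<n$ and $\Delta$ for $y>n$.

By (3.4) and (3.8), problem (3.2) is solved with $\mu=2\Delta$. Moreover, $|h|=p\kappa|b-a|\le4\kappa$, so (3.5) holds. From (3.6) and (3.9) we conclude that
$$
\mathcal N\gtrsim\frac\kappa{\Delta\,n^{1/p}}=\frac{\kappa^\theta\Delta^{1/p}}\Delta .\tag{3.10}
$$

### 3.6. Summary

Since $\theta^{2\theta}\asymp1$, we have $\kappa^\theta\asymp\Lambda^\theta$.

Suppose first that $\kappa\ge5$. Then $\mathcal N\gtrsim M_p$ in each of the following cases:

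- if $p\le20$, by (3.7);
- if $p>20$ and $\Delta\le p^{-2}$, by (3.7) and (3.10);
- if $p>20$ and $\Delta>p^{-2}$, by (3.10), because then $\Delta^{1/p}\asymp1$.

Suppose now that $\kappa<5$. Then $\Lambda^\theta\lesssim1$, and (3.1) gives $\mathcal N\gtrsim M_p/\sqrt p$. Choose $K>10$ with $c_0(9/10)^2K\ge5$. If $\Lambda\ge K$, the inequality $\kappa<5$ forces $p<20$, and so again $\mathcal N\gtrsim M_p$. Theorem 1.2 is proved. ∎

## Appendix: Compatibility cannot be omitted

Let $p>2$, $0<\varepsilon<1$, $\Omega=(0,\varepsilon)\cup(\varepsilon,1)$ and $A=B=1$. Take $\mathscr V=H^1(0,1)$, which is of type (c) with $\Gamma=\emptyset$, and $\mathscr W=H^1(\Omega)$. Put
$$
V=\varepsilon^{-1}\mathbf 1_{(0,\varepsilon)},\qquad W=1,\qquad g=\mathbf 1_{(0,\varepsilon)} .
$$
Then $T_t^{B,W,\mathscr W}g=e^{-t}g$.

Let $f$ be the first eigenfunction of $L_{A,V,\mathscr V}$, normalized by $f(0)=1$. Testing with a constant shows that its eigenvalue satisfies $0\le\mu\le1$. From $f''=(V-\mu)f$ and $f'(0)=0$ we get $f\ge1$ on $(0,\varepsilon)$. Gronwall's lemma gives $|f|\le e^2$ on $(0,1)$.

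The left-hand side of (1.2) is therefore at least $\sqrt\varepsilon/2$, while $\|f\|_p\|g\|_q\le e^2\varepsilon^{1/q}$. Hence $N_p\to\infty$ as $\varepsilon\to0$, although the parameters of the pair stay fixed.
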